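\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\title[Non-uniqueness of thinnest lattice coverings]{Non-uniqueness of thinnest lattice coverings\\ for an open set of convex bodies}
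\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gruber studied whether a typical convex body, in the sense of Baire category, has only one lattice covering of minimum density, and showed that this is so in the plane. We prove that it is false in every dimension $d\ge5$, both for arbitrary and for symmetric bodies. There is a nonempty open set of convex bodies in $\R^d$, each of which has at least $d-3$ thinnest lattice coverings, and for infinitely many $d$ this number can be made superexponential in $d$. The bodies are close to a cylinder whose thinnest lattice coverings we determine completely.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a convex body, that is, a compact convex set with nonempty interior. A lattice $\Lambda\subset\R^d$ is a \textit{covering lattice} of $K$ if $K+\Lambda=\R^d$. Put
\begin{equation*}
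\begin{split}
\Gamma(K)&:=\max\{\covol(\Lambda):K+\Lambda=\R^d\},\\
\cT(K)&:=\{\Lambda: K+\Lambda=\R^d,\ \covol(\Lambda)=\Gamma(K)\}.
\end{split}
\end{equation*}
The lattices in $\cT(K)$ give the \textit{thinnest lattice coverings} by $K$, of density $\vol(K)/\Gamma(K)$; see \cite{GL} for background.

For a ball or a cube the set $\cT(K)$ is infinite. The causes are symmetry in one case and flat faces in the other, and one might expect a small perturbation of $K$ to leave a single optimal lattice. Gruber \cite{G} investigated this for packings and coverings. Convex bodies form a Baire space under the Hausdorff metric, and a property is \textit{typical} if it holds outside a meagre set. Gruber showed that the densest lattice packing is typically unique for $d=2,3$, and that the thinnest lattice covering is typically unique for $d=2$. As far as we know, the covering question has remained open for every $d\ge3$. We answer it in the negative for all $d\ge5$.

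\begin{thm}\label{main}
For every $d\ge5$ there is an origin-symmetric convex body $K_*\subset\R^d$ such that
$$\#\cT(K)\ge d-3$$
for all convex bodies $K$ sufficiently close to $K_*$. If a Hadamard matrix of order $d-1$ exists, then $K_*$ can be chosen so that the same holds with $2\big(\frac{d-1}{4}\big)^{(d-1)/2}$ in place of $d-3$.
\end{thm}

The bodies $K$ need not be symmetric. They include polytopes as well as smooth strictly convex bodies. Since Hadamard matrices exist in all orders that are powers of $2$, we obtain the following.

\begin{cor}\label{cor}
For $d\ge5$, the bodies with a unique thinnest lattice covering are not dense, and hence not typical, either among all convex bodies in $\R^d$ or among the origin-symmetric ones. Moreover, there is no constant $c$ such that in every dimension $d$ a typical body satisfies $\#\cT(K)\le c^d$.
\end{cor}

We do not settle dimensions $3$ and $4$.

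Here is the mechanism behind the theorem. We construct a lattice covering $C+L$ of $\R^{d-1}$ with certain holes at which all the translates that meet belong to one coset of a proper sublattice $M\subset L$. We then modify the cylinder over $C$ so that its thinnest coverings consist of columns, and have room to spare away from these holes. The columns over different cosets of $M$ can then slide past one another. Exactly $[L:M]$ such motions produce a lattice. All these lattices have the same covolume, and no small change of the body can distinguish between them.

In \S\ref{restatement} we introduce $L$ and $M$ and reduce Theorem \ref{main} to a statement about shears. In \S\S\ref{cyl1}--\ref{cyl2} we construct $C$ and prove that the thinnest lattice coverings by the cylinder over $C$ consist of either columns or layers. For densest lattice packings of three-dimensional cylinders this dichotomy is due to Kleinbock and Rao \cite[Theorem 3.1]{KR}, who built on the shearing argument of Chalk and Rogers \cite{CR}; the covering version is proved here from scratch. The body $K_*$ is constructed in \S\ref{completion}, which closes with two questions. Apart from elementary convexity, we use only Mahler's compactness criterion, Minkowski's theorem on successive minima, and the Knaster--Kuratowski--Mazurkiewicz lemma.

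\section{A restatement in terms of shears}\label{restatement}

We write $|\cdot|$ for the Euclidean norm and $B(x,\rho)$ for closed balls. We begin with a standard compactness statement.

\begin{lem}\label{compact}
Let $K_i\to K$ be convex bodies, and let $\Lambda_i$ be covering lattices of $K_i$ with $\inf\covol(\Lambda_i)>0$. Then a subsequence of $(\Lambda_i)$ converges to a covering lattice of $K$. Consequently $\cT(K)\ne\varnothing$, and an open set of lattices containing $\cT(K)$ also contains $\cT(K')$ for all $K'$ close enough to $K$.
\end{lem}

\begin{proof}
The Euclidean covering radii of the $\Lambda_i$ are bounded, hence so are their successive minima. By Minkowski's theorem the covolumes are bounded above and the first minima are bounded below, so Mahler's criterion gives a convergent subsequence (see \cite{GL}). Its limit is a covering lattice because $K$ is closed. The function $\Gamma$ is translation invariant, monotone and homogeneous, and therefore continuous. The remaining claims follow.
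\end{proof}

From now on $d\ge5$, $n:=d-1$ and $m:=d-2$. Choose affinely independent vertices $\sigma_0,\dots,\sigma_m\in\{\pm1\}^m$ of the cube. Write the barycentric coordinates with respect to them as $y\mapsto\beta_j+\ip{g_j}{y}$. We assume that
\begin{equation}\label{signs}
\beta_j>0\quad\text{and}\quad\sigma_{j,i}\,g_{j,i}>0\qquad(0\le j\le m,\ 1\le i\le m).
\end{equation}
Let $q$ be the index in $2\Z^m$ of the lattice generated by the vectors $\sigma_j-\sigma_0$.

\begin{exmp}\label{simplices}
(a) Let $\mathbf 1=(1,\dots,1)$, $\sigma_0=-\mathbf1$, and $\sigma_j=\mathbf 1-2e_j$ for $j\ge1$. Then
$$\beta_0=\frac{m-2}{2(m-1)},\quad g_0=\frac{-\mathbf1}{2(m-1)},\quad \beta_j=\frac1{2(m-1)},\quad g_j=\frac{\mathbf1}{2(m-1)}-\frac{e_j}2 .$$
Since $m\ge3$, condition \eqref{signs} holds. The matrix with rows $\mathbf 1-e_j$ has determinant $\pm(m-1)$, so $q=m-1=d-3$.

(b) Let $(1,\sigma_j)$ be the rows of a normalized Hadamard matrix of order $m+1$. Then $\beta_j=1/(m+1)$ and $g_j=\sigma_j/(m+1)$, so \eqref{signs} holds. Here $q=2^{-m}(m+1)^{(m+1)/2}=2\big(\frac{d-1}4\big)^{(d-1)/2}$.
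\end{exmp}

Fix $H>0$ such that $H^2>m$ and $H^2|g_{j,i}|>1$ for all $i,j$. Put $R:=(m+H^2)/2$, so that $R>m$. Writing points of $\R^n$ as $x=(y,z)\in\R^m\times\R$, define
\begin{equation*}
\begin{split}
L&:=\{(y,kH):k\in\Z,\ y\in k\mathbf1+2\Z^m\},\\
P&:=\{(y,z):\|y\|_\infty\le1,\ \|y\|_1+H|z|\le R\}.
\end{split}
\end{equation*}
Let $W$ consist of the $n+1$ points
$$w_j:=\big(\sigma_j,(R-m)/H\big)\quad(0\le j\le m),\qquad w_n:=(0,-R/H).$$
The differences $w_j-w_n=(\sigma_j,H)$ generate a sublattice $M\subset L$ of index $q$. The gradients of the barycentric coordinates with respect to $W$ are $\nu_j=(g_j,\beta_j/H)$ for $j\le m$, and $\nu_n=(0,-1/H)$. As for any simplex, they span $\R^n$ and satisfy
\begin{equation}\label{trace}
\sum_{j=0}^n\nu_j=0,\qquad\sum_{j=0}^n\ip{\nu_j}{Ew_j}=\tr E\quad\text{for every $n\times n$ matrix }E.
\end{equation}

\begin{lem}\label{tile}
\begin{itemize}
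\item[\rm(i)] $P$ is the Voronoi cell of $L$.
\item[\rm(ii)] The set $V:=P\cap(w_n+L)$ consists of $w_n$ and the points $(\sigma,(R-m)/H)$, $\sigma\in\{\pm1\}^m$. All of them are vertices of $P$.
\item[\rm(iii)] There is $\kappa>0$ such that the convex functions
$$\varphi_j(x):=\ip{\nu_j}{x}+\kappa|x|\qquad(0\le j\le n)$$
satisfy $\varphi_j(x-w_j)<0$ for $x\in P\smallsetminus\{w_j\}$, and $\min_j\varphi_j\le0$ on $\R^n$.
\end{itemize}
\end{lem}

\begin{proof}
The polytope $P$ is defined by the inequalities $\ip fx\le|f|^2/2$, where $f$ runs over the vectors $(\pm2e_i,0)$ and $(\sigma,\pm H)$ of $L$. So it contains the Voronoi cell. Its volume is $2^m(2R-m)/H=2^mH=\covol(L)$, which gives (i). Part (ii) is read off from the definitions, using $R>m$.

On $P$ we have, for $j\le m$,
$$\ip{\nu_j}{(y,z)}\le\frac{\beta_jR}{H^2}+\sum_{i=1}^m\Big(g_{j,i}y_i-\frac{\beta_j}{H^2}|y_i|\Big),$$
with equality only if $Hz=R-\|y\|_1$. Since $|g_{j,i}|>\beta_j/H^2$, condition \eqref{signs} shows that $\nu_j$ attains its maximum on $P$ only at $w_j$. The same is clear for $j=n$. As $P$ is a polytope, there is $c>0$ with $\ip{\nu_j}{x-w_j}\le-c|x-w_j|$ on $P$. The $\nu_j$ span $\R^n$ and have sum zero, so after decreasing $c$ we also have $\min_j\ip{\nu_j}x\le-c|x|$. Take $\kappa<c$.
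\end{proof}

Now write points of $\R^d$ as $(x,r)\in\R^n\times\R$, and call $r$ the \textit{height}. For an $n\times n$ matrix $A$, vectors $\xi,b\in\R^n$ and $h\in\R$, put
\begin{equation*}
\begin{split}
[t,k]&:=\big(At+kb,\ \ip\xi t+kh\big)\qquad(t\in L,\ k\in\R),\\
\Lambda(A,\xi,b,h)&:=\{[t,k]:t\in L,\ k\in\Z\}.
\end{split}
\end{equation*}
Every lattice in $\R^d$ has this form. If a sequence of lattices converges to $\Lambda(A,\xi,b,h)$, then its parameters can be chosen to converge to $(A,\xi,b,h)$. For the parameters that occur below, which are close to those in \eqref{Z}, we have
\begin{equation}\label{covol}
\frac{\covol\Lambda(A,\xi,b,h)}{\covol(L)}=h\det\Big(A-\frac{b\,\xi^{\top}}h\Big)=\big(h-\ip\xi{A^{-1}b}\big)\det A.
\end{equation}
The \textit{columnar} and the \textit{layered} lattices form the compact sets
\begin{equation}\label{Z}
\cZ_{\rm col}:=\{\Lambda(I,\xi,0,1):\xi\in\R^n\},\qquad\cZ_{\rm lay}:=\{\Lambda(I,0,b,1):b\in\R^n\}.
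\end{equation}
We put $\cZ:=\cZ_{\rm col}\cup\cZ_{\rm lay}$. All these lattices have covolume $\covol(L)$.

Let $M^*\supset L^*$ be the dual lattices. For a lattice $\Lambda=\Lambda(A,\xi,b,h)$ and $\chi\in M^*$, define
$$\Lambda_\chi:=\{[t,k]:t\in L,\ k\in\ip\chi t+\Z\}.$$
This is the image of $\Lambda$ under a shear in the direction $(b,h)$, so it is a lattice of the same covolume. Clearly $\Lambda_\chi=\Lambda_{\chi'}$ if and only if $\chi-\chi'\in L^*$. Thus there are exactly $q$ lattices $\Lambda_\chi$. In view of Example \ref{simplices}, Theorem \ref{main} is a consequence of the next statement.

\begin{thm}\label{shears}
There is an origin-symmetric convex body $K_*\subset\R^d$ with the following property. If $K$ is sufficiently close to $K_*$, then every $\Lambda\in\cT(K)$ can be written as $\Lambda(A,\xi,b,h)$ in such a way that all the $\Lambda_\chi$, $\chi\in M^*$, are covering lattices of $K$.
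\end{thm}

\section{Thinnest coverings by a cylinder: columns and layers}\label{cyl1}

Put $J:=[-\frac12,\frac12]$. This section and the next are devoted to the following structure theorem.

\begin{thm}\label{base}
There is an origin-symmetric convex body $C\subset\frac98P$ such that
\begin{itemize}
\item[\rm(i)] $C+L=\R^n$;
\item[\rm(ii)] $C\cap(w_n+L)=W$, and $\varphi_j(\pm x-w_j)\le0$ for all $x\in C$ and all $j$;
\item[\rm(iii)] $\cT(C\times J)=\cZ$.
\end{itemize}
\end{thm}

By (ii), the translates of $C$ containing the point $w_n$ are indexed by elements of $M$. For Euclidean balls, holes of this kind correspond to Delone simplices that do not generate the lattice; see \cite{SSV} for such simplices of superexponential volume.

The body $C$ will be close to $P$, so we first examine $P$ itself.

\begin{lem}\label{rigid}
If the translates $P+x$, $x\in X$, tile $\R^n$, then $X$ is a coset of $L$.
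\end{lem}

\begin{proof}
Let $f=(\mathbf1,H)$ and $\ell=\ip f\cdot$. The facet of $P$ with outer normal $f$ is
$$F=\{(y,z):\ell(y,z)=R,\ y\in[0,1]^m\},$$
and the opposite facet is $F-f$. Fix a level set $\Pi$ of $\ell$. Among the sets contained in $\Pi$, call those of the form $F+x$ \textit{roofs} and those of the form $F-f+x$ \textit{floors}, where $x\in X$. In the coordinates $y$ they are all translates of $[0,1]^m$.

A point of a roof that lies on no facet transversal to $\Pi$ belongs to a tile on the other side of $\Pi$, and hence to a floor. The same holds with the roles exchanged. By local finiteness, the roofs and the floors have the same union.

Distinct roofs have disjoint relative interiors. Suppose that two of them meet in a set of dimension $m-1$. Then for some $i$ there is a point $p$ in the relative interior of the face $y_i=1$ of one roof and of the face $y_i=0$ of the other. Near $p$ the two tiles coincide with
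$$p+\{\ell\le0,\ y_i\le0\}\qquad\text{and}\qquad p+\{\ell\le0,\ \ell-2y_i\le0\}.$$
These sets have common interior points arbitrarily close to $p$, which is impossible.

So distinct roofs meet in dimension at most $m-2$. Removing these intersections does not disconnect the relative interior of a floor. Hence each floor lies in a single roof, and therefore equals it. It follows that each roof is a floor, which means that $X+f\subset X$. By the symmetries of $P$ the same holds for all the vectors $(\sigma,\pm H)$, and these generate $L$. Thus $X$ contains a coset of $L$, and that coset already gives a tiling.
\end{proof}

\begin{lem}\label{tilings}
$\cT(P\times J)=\cZ$.
\end{lem}

\begin{proof}
Every lattice in $\cZ$ gives a tiling by $P\times J$. Hence $\cT(P\times J)$ is the set of all lattices $\Lambda$ that give such a tiling. Take one, and let $G$ be the countable group of heights of its points. If $r\pm\frac12\notin G$, then
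$$X_r:=\{x:(x,r')\in\Lambda\text{ for some }r'\text{ with }|r'-r|<\tfrac12\}$$
gives a tiling of $\R^n$ by $P$. By Lemma \ref{rigid} it is a coset of $L$.

If $G\cap(0,1)=\varnothing$, then $G=\Z$ because $G+J=\R$. Also $X_0=L$, so $\Lambda$ is layered.

Otherwise, for small generic $\eta>0$ the sets $X_{1/2-\eta}$ and $X_{1/2+\eta}$ have a common point. The first contains $0$, so both equal $L$. Hence $\Lambda$ contains a point $(0,r')$ with $\eta<r'<1+\eta$. We have $r'\ge1$ because tiles do not overlap, and so $(0,1)\in\Lambda$ by discreteness. Therefore $\Lambda$ projects onto $X_{1/2-\eta}=L$ with kernel $\Z(0,1)$, that is, $\Lambda$ is columnar.
\end{proof}

The next two lemmas describe covering lattices close to $\cZ$. Both concern a sequence of convex bodies $K\subset\frac54P\times J$ with covering lattices $\Lambda=\Lambda(A,\xi,b,h)$ whose parameters converge. We suppress the index of the sequence. The symbols $o(\cdot)$ and $O(\cdot)$ refer to it, and all assertions are meant for large indices. Note that the pairs $(t,k)$ for which $K+[t,k]$ meets a given compact set stay bounded.

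Write $K(r):=\{x:(x,r)\in K\}$ and $S:=L\cap4P$. Let $T\subset S$ affinely span $\R^n$. For a family $u=(u_t)_{t\in S}$ of vectors in $\R^n$, put
$$\osc_Tu:=\max_{s,t\in T}|u_s-u_t|.$$
A \textit{trace functional} on $T$ is a linear function $\Psi$ of $(u_t)_{t\in T}$ such that $\Psi(u)=\tr E$ whenever $u_t=Et+v$ for a matrix $E$ and a vector $v$.

Suppose first that
\begin{equation}\label{tocol}
(A,\xi,b,h)\to(I,\xi_0,0,1).
\end{equation}
For $r\in[-\frac h2,\frac h2)$ and $t\in S$, define $k_t(r)\in\Z$, $r_t$ and $u_t(r)$ by
$$r_t=r-\ip\xi t-k_t(r)h\in[-\tfrac h2,\tfrac h2),\qquad u_t(r):=(A-I)t+k_t(r)b.$$
Then $u_t(r)=o(1)$ uniformly in $r$. Let $\av$ denote the average over $r\in[-\frac h2,\frac h2)$. Since $\av r=\av r_t=0$, we have
\begin{equation}\label{mean}
\av k_t=-\frac{\ip\xi t}h,\qquad\av u_t=Et,\quad\text{where }E:=A-I-\frac{b\,\xi^{\top}}h.
\end{equation}
Call $r$ \textit{regular} if $|r_t|<h-\frac12$ for all $t\in S$.

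\begin{lem}\label{nearcol}
Assume \eqref{tocol}.
\begin{itemize}
\item[\rm(i)] We have $h\le1$, and the set of irregular $r$ has measure $O(1-h)$.
\item[\rm(ii)] For regular $r$, the sets $K(r_t)+t+u_t(r)$, $t\in S$, cover $2P$.
\item[\rm(iii)] Fix a trace functional $\Psi$ on $T$ and $c>0$. Suppose that
$$\Psi(u(r))+c\osc_Tu(r)\le\tau(r)$$
for all regular $r$, where $\tau\ge0$ is measurable. Then $\|E\|=O(\av\osc_Tu)$ and
$$\log\frac{\covol(\Lambda)}{\covol(L)}+\frac{1-h}2+\frac c2\av\osc_Tu\le\av\tau.$$
\end{itemize}
\end{lem}

\begin{proof}
The point $(0,h/2)$ lies in some translate $K+[t,k]$. The interior of $2P$ contains no nonzero point of $L$, so $t=0$. Hence $|h/2-kh|\le1/2$, and $h\le1$. For each $t$ the set of $r$ with $|r_t|\ge h-\frac12$ has measure $1-h$. This proves (i).

If $K+[t,k]$ meets $2P\times\{r\}$, then $t\in S$ and $|r-\ip\xi t-kh|\le\frac12$. For regular $r$ this forces $k=k_t(r)$, which gives (ii).

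Since $T$ affinely spans $\R^n$, \eqref{mean} and the triangle inequality give the bound on $\|E\|$. At irregular $r$ the left-hand side of the hypothesis in (iii) is $o(1)$. Averaging therefore yields
$$\tr E+c\av\osc_Tu\le\av\tau+o(1)(1-h).$$
On the other hand, by \eqref{covol},
$$\log\frac{\covol(\Lambda)}{\covol(L)}=\log h+\log\det(I+E)\le-(1-h)+\tr E+O(\|E\|^2).$$
As $\|E\|^2=o(1)\av\osc_Tu$, adding the two inequalities proves (iii).
\end{proof}

Now suppose instead that
\begin{equation}\label{tolay}
(A,\xi,b,h)\to(I,0,b_0,1),\qquad b_0\notin L.
\end{equation}
The limit lattice is then layered but not columnar.

\begin{lem}\label{nearlay}
Assume \eqref{tolay}.
\begin{itemize}
\item[\rm(i)] There are $r_t\in J$ with $r_t\to\frac12$ such that the sets $K(r_t)+At$, $t\in S$, cover $2P$.
\item[\rm(ii)] Let $D$ be a fixed origin-symmetric convex body with $D+L=\R^n$ and $\cT(D\times J)=\cZ$. Suppose that $K\subset(1+o(1))D\times J$. Then $h-\ip\xi{A^{-1}b}\le1$, with strict inequality if $\xi\ne0$.
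\end{itemize}
\end{lem}

\begin{proof}
If $r$ increases to $\frac12$ slowly enough along the sequence, then only the translates $K+[t,0]$ with $t\in S$ meet $2P\times\{r\}$. This gives (i), with $r_t=r-\ip\xi t$.

For (ii), we claim that for every unit vector $e\in\R^n$ there is $x\in\R^n$ such that
\begin{equation}\label{witness}
\ip e{b_0+t'-t}>0\quad\text{whenever }t,t'\in L\text{ and }x\in(D+t)\cap(D+b_0+t').
\end{equation}
Suppose that this fails for some $e$. For small $\lambda>0$ consider
$$\Lambda'=\Lambda\big(I,\lambda e,b_0,1+\lambda\ip e{b_0}\big).$$
Fix $x\in\R^n$. For each $k$, the translates $(D\times J)+[t,k]$ belonging to $\Lambda'$ cut out on the line $\{x\}\times\R$ a nonempty family of unit intervals. Their centres are within $O(\lambda)$ of $k+\lambda\ip ex$, so their union is an interval $J_k$. The failure of \eqref{witness} at $x$ says that $J_0$ meets $J_1$. Its failure at $x-kb_0$ says that $J_k$ meets $J_{k+1}$. Thus $\Lambda'$ is a covering lattice of $D\times J$. By \eqref{covol} it has covolume $\covol(L)$, so $\Lambda'\in\cZ$. But $\Lambda'$ is not layered, because its heights are not all integers. It is not columnar either, because it is close to $\Lambda(I,0,b_0,1)\notin\cZ_{\rm col}$. This proves the claim.

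It suffices to prove (ii) along subsequences on which either $\xi=0$ or $\xi/|\xi|\to e$. In the first case choose $e$ arbitrarily. Take $x$ as in \eqref{witness}. If $K+[t,k]$ meets the segment $\{x\}\times[0,1]$, then $k\in\{0,1\}$ and $x\in D+t+kb_0$. Both values of $k$ are needed to cover the segment. By connectedness, two such translates $K+[t,0]$ and $K+[t',1]$ meet. Comparing their heights gives $h+\ip\xi{t'-t}\le1$, that is,
$$h-\ip\xi{A^{-1}b}\le1-\ip\xi{A^{-1}b+t'-t}.$$
By \eqref{witness}, the last inner product is positive if $\xi\ne0$.
\end{proof}

\section{Thinnest coverings by a cylinder: proof of Theorem \ref{base}}\label{cyl2}

To apply Lemma \ref{nearcol} we need inequalities for trace functionals. They will come from the following form of the Knaster--Kuratowski--Mazurkiewicz lemma.

\begin{lem}[\cite{KKM}]\label{kkm}
Let a simplex with facets $F_0,\dots,F_k$ be covered by closed sets $Q_0,\dots,Q_k$, where $Q_j\cap F_j=\varnothing$ for each $j$. Then the sets $Q_j$ have a common point. $\square$
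\end{lem}

Consider the point $p:=(e_1,(R-1)/H)$. Directly from the definitions, $p\in P+t$ if and only if $t$ belongs to $T:=T_0\cup T_1$, where
$$T_0:=\{0,2e_1\}\times\{0\},\qquad T_1:=\{1\}\times\{\pm1\}^{m-1}\times\{H\}.$$
The differences $t_1-t_0$ with $t_0\in T_0$ and $t_1\in T_1$ run exactly once through the vectors $(\sigma,H)$, $\sigma\in\{\pm1\}^m$. In particular $T-T$ generates $L$. Since $P$ is the Voronoi cell, $p$ is equidistant from the points of $T$. Hence, for $t\in T$, the point $p-t$ is a vertex of $P$ and
\begin{equation}\label{cones}
P\subset p-t+N_t,\qquad N_t:=\{x:\ip{t-s}x\ge0\text{ for all }s\in T\}.
\end{equation}
The $y$-component of $p-t$ has $\|y\|_1\in\{1,m-1\}$, so $p-t\notin\pm W$.

The polytope $\conv T$ is the join of a segment and an $(m-1)$-cube. By a \textit{triangle} we mean either $T_0$ together with one point of $T_1$, or one point of $T_0$ together with the two ends of an edge of $\conv T_1$. Each triangle is the vertex set of a face of $\conv T$. By an \textit{edge} we mean a pair of points of a triangle. Give each edge between $T_0$ and $T_1$ the weight $\omega=2^{-m}H^{-2}$. For each $i$, divide the weight $(1-H^{-2})/4$ equally among the edges parallel to $(e_i,0)$. All weights are positive, and $\sum\omega_{st}(s-t)(s-t)^{\top}=I$, the sum being over the edges $\{s,t\}$. Therefore
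$$\Psi(u):=\sum\omega_{st}\ip{s-t}{u_s-u_t}$$
is a trace functional on $T$.

\begin{lem}\label{conelemma}
If the cones $N_t+u_t$, $t\in T$, cover $\R^n$, then $\Psi(u)\le0$. Equality holds only if $\osc_Tu=0$.
\end{lem}

\begin{proof}
Let $\Theta$ be a triangle, $\bar s$ its centroid, and $\Pi$ the plane spanned by $\Theta-\Theta$. For $s\in\Theta$ put
$$Q_s:=\{x\in\Pi:\ip{s-t}{x-u_s}\ge0\text{ for all }t\in\Theta\}.$$
Choose $v$ such that $\ip v\cdot$ attains its maximum on $T$ exactly at the points of $\Theta$. For $x\in\Pi$ and large $\lambda$, the point $x+\lambda v$ can lie in $N_s+u_s$ only if $s\in\Theta$, and in that case $x\in Q_s$. So the three sets $Q_s$ cover $\Pi$. The function $\ip{s-\bar s}\cdot$ is bounded below on $Q_s$. Hence Lemma \ref{kkm} applies to the simplex $\{x\in\Pi:\ip{s-\bar s}x\ge-\lambda\text{ for all }s\in\Theta\}$ when $\lambda$ is large. It gives a point $x$ with
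\begin{equation}\label{six}
\ip{s-t}{x-u_s}\ge0\qquad(s,t\in\Theta).
\end{equation}
Adding the inequalities for $(s,t)$ and $(t,s)$, we get $\ip{s-t}{u_s-u_t}\le0$. Thus $\Psi(u)\le0$.

If $\Psi(u)=0$, then equality holds throughout \eqref{six}, for every triangle. So $u_s-u_t\perp\Pi$ for $s,t\in\Theta$. Let $s\in T_1$ and $t\in T_0$. The planes of the triangles containing $s$ and $t$ together contain $s-t$ and all the vectors $(e_i,0)$. Hence $u_s=u_t$, and $\osc_Tu=0$.
\end{proof}

We now construct the candidates for $C$. The idea is to make the vertices in $\pm W$ blunter and to cut off the other vertices in $\pm V$. For each $v\in V\smallsetminus W$ fix a linear functional $f_v$ that attains its maximum on $P$ only at $v$. Given a small $\varepsilon>0$, choose $\theta\in(0,\varepsilon)$ such that
$$\{x\in P:f_v(x)\ge f_v(v)-\theta\}\subset B(v,\varepsilon)\qquad(v\in V\smallsetminus W).$$
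Let $C_\varepsilon$ be the set of all $x\in\conv\big(P\cup(\pm W+B(0,\varepsilon))\big)$ such that, for both signs,
\begin{equation}\label{Ceps}
\varphi_j(\pm x-w_j)\le0\quad(0\le j\le n),\qquad f_v(\pm x)\le f_v(v)-\theta\quad(v\in V\smallsetminus W).
\end{equation}
This is an origin-symmetric convex body. It lies in $P+B(0,\varepsilon)$ and contains every point of $P$ at distance more than $\varepsilon$ from $\pm(V\smallsetminus W)$. So $C_\varepsilon\to P$ as $\varepsilon\to0$.

\begin{lem}\label{stiff}
There is $c>0$ with the following property. If $\varepsilon\le c$, if $|u_t|\le c$ for $t\in S$, and if the sets $C_\varepsilon+t+u_t$, $t\in S$, cover $2P$, then
$$\Psi(u)+c\osc_Tu\le0.$$
\end{lem}

\begin{proof}
Let $v=p-t$ with $t\in T$. We first show that
\begin{equation}\label{angle}
\dist(x,P)=O(\varepsilon|x-v|)\qquad(x\in C_\varepsilon).
\end{equation}
Write $x=(1-\lambda)x'+\lambda(w+e)$ with $\lambda\in[0,1]$, $x'\in P$, $w\in\conv(\pm W)$ and $|e|\le\varepsilon$. Then $\dist(x,P)\le\lambda\varepsilon$. Let $f$ be a linear functional that attains its maximum on $P$ only at $v$. Since $v\notin\pm W$, for small $\varepsilon$ the difference $f(v)-f(x)$ is at least a fixed positive multiple of $\lambda$. Hence $\lambda=O(|x-v|)$, and \eqref{angle} follows.

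Suppose that the lemma is false. Then there is a sequence of coverings as in the statement, with $\varepsilon\to0$, $u\to0$, $\zeta:=\osc_Tu>0$ and $\liminf\Psi(u)/\zeta\ge0$. Passing to a subsequence, we may assume that $(u_t-u_0)/\zeta\to U_t$ for $t\in T$. Then $\osc_TU=1$ and $\Psi(U)\ge0$.

Fix $x\in\R^n$. The points $p+u_0+\zeta x$ tend to $p$. Along a further subsequence they lie in $C_\varepsilon+t+u_t$ for a fixed $t$, which must belong to $T$. By \eqref{angle} and \eqref{cones}, the distance from $x-(u_t-u_0)/\zeta$ to $N_t$ tends to $0$. Thus $x\in N_t+U_t$. So these cones cover $\R^n$, contrary to Lemma \ref{conelemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
We show that $C=C_\varepsilon$ works for small $\varepsilon$. On $B(w_j,\varepsilon)$ all the inequalities \eqref{Ceps} other than $\varphi_j(x-w_j)\le0$ hold automatically, by Lemma \ref{tile}(iii) and the choice of the $f_v$. So
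\begin{equation}\label{cap}
w_j+\{e:|e|\le\varepsilon,\ \varphi_j(e)\le0\}\subset C_\varepsilon.
\end{equation}
Up to sign, a point of $P\smallsetminus C_\varepsilon$ has the form $v+e$ with $v\in V$ and $|e|\le\varepsilon$. Choose $j$ with $\varphi_j(e)\le0$. By \eqref{cap}, $v+e\in C_\varepsilon+(v-w_j)$, and $v-w_j\in L$. This proves (i). For small $\varepsilon$ we have $C_\varepsilon\cap(w_n+L)\subset V$, so (ii) follows from \eqref{Ceps} and \eqref{cap}.

By (i), every lattice in $\cZ$ is a covering lattice of $C_\varepsilon\times J$. Suppose that (iii) fails along a sequence $\varepsilon\to0$. Then there are covering lattices $\Lambda\notin\cZ$ of $C_\varepsilon\times J$ with $\covol(\Lambda)\ge\covol(L)$. By Lemmas \ref{compact} and \ref{tilings} we may assume that they converge to an element of $\cZ$. So we may assume that \eqref{tocol} or \eqref{tolay} holds.

\smallskip
\noindent\textbf{Case 1:} \eqref{tocol} holds. By Lemmas \ref{nearcol}(ii) and \ref{stiff}, we can apply Lemma \ref{nearcol}(iii) with $\tau=0$. It gives $h=1$, $\av\osc_Tu=0$ and $E=0$. If $b=0$, then $A=I$ and $\Lambda$ is columnar. If $b\ne0$, then for $s,t\in T$ the equality $u_s(r)=u_t(r)$ shows that the integer $k_s(r)-k_t(r)$ is constant almost everywhere. By \eqref{mean} it equals $\ip\xi{t-s}$. Since $T-T$ generates $L$, we get $\xi\in L^*$. Then $\Lambda$ is generated by $(b,1)$ and the points $[t,-\ip\xi t]=(t,0)$, $t\in L$, so it is layered. Both conclusions contradict $\Lambda\notin\cZ$.

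\smallskip
\noindent\textbf{Case 2:} \eqref{tolay} holds. By Lemma \ref{nearlay}(i), we can apply Lemma \ref{stiff} to $u_t=(A-I)t$. This gives $\tr(A-I)\le-c'\|A-I\|$ for a fixed $c'>0$. Hence $\det A\le1$, with equality only if $A=I$. Lemma \ref{nearlay}(ii) with $D=P$, together with \eqref{covol}, now forces $A=I$, $\xi=0$ and $h=1$. So $\Lambda$ is layered, again a contradiction.
\end{proof}

\section{Shearing the thinnest coverings}\label{completion}

Fix $C$ as in Theorem \ref{base}, and put $\psi_j(x):=\ip{\nu_j}x+\frac\kappa2|x|$. By Theorem \ref{base}(ii),
\begin{equation}\label{margin}
\psi_j(\pm x-w_j)\le-\tfrac\kappa2\,|{\pm x}-w_j|\qquad(x\in C).
\end{equation}
For small $\alpha>0$ define the origin-symmetric convex body
$$K_\alpha:=\big\{(x,r)\in(1+\alpha)C\times J:\ \psi_j(\pm x-w_j)\le\alpha^2(\tfrac12-|r|)\text{ for all }j\big\}.$$
It contains $C\times J$ and converges to $C\times J$ as $\alpha\to0$. Away from $\pm W$ we have enlarged $C$ by an amount of order $\alpha$. Along the segments $\pm W\times J$ we have added a bulge of order $\alpha^2$, which vanishes at both ends. Staggered columns can make use of this bulge.

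\begin{lem}\label{gain}
There is $c_1>0$ such that $\Gamma(K_\alpha)\ge(1+c_1\alpha^2)\covol(L)$ for all small $\alpha$.
\end{lem}

\begin{proof}
By \eqref{margin} there is $c_2>0$ such that, for small $\alpha$,
\begin{equation}\label{bulge}
B(\pm w_k,c_2\alpha^2)\subset K_\alpha(r)\qquad(0\le k\le n,\ |r|\le\tfrac14).
\end{equation}
Let $\lambda=1+c_1\alpha^2$, and choose $\xi$ with $\ip\xi{w_0-w_n}=\frac12$. We show that $\Lambda(\lambda I,\xi,0,1)$ is a covering lattice of $K_\alpha$ if $c_1$ is small. Since $\lambda C+\lambda L=\R^n$, it is enough to cover the points $(\lambda x,r)$ with $x\in C$.

If $\psi_j(\pm\lambda x-w_j)\le0$ for all $j$ and both signs, then $\lambda x$ lies in $K_\alpha(r')$ for every $r'\in J$, and we are done. Otherwise, by symmetry, we may assume that $\psi_j(\lambda x-w_j)>0$. Then \eqref{margin} gives $|x-w_j|=O(c_1\alpha^2)$. Hence, for small $c_1$,
$$\lambda x-\lambda(w_j-w_k)\in B(w_k,c_2\alpha^2)\qquad\text{for }k=0\text{ and }k=n.$$
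The numbers $\ip\xi{w_j-w_0}$ and $\ip\xi{w_j-w_n}$ differ by $\frac12$, so one of them is within $\frac14$ of $r+\Z$. By \eqref{bulge}, the corresponding column covers $(\lambda x,r)$.
\end{proof}

Put $t_j:=w_n-w_j$ and $T':=\{t_0,\dots,t_n\}$. This set lies in $S$, contains $0$ and generates $M$. By Theorem \ref{base}(ii), $w_n\in C+t$ only for $t\in T'$. So we can fix $\rho>0$ such that $B(w_n,2\rho)\subset2P$ and, for all small $\alpha$ and $|u|$,
\begin{equation}\label{only}
t\in L,\quad B(w_n,2\rho)\cap\big((1+2\alpha)C+t+u\big)\ne\varnothing\quad\Longrightarrow\quad t\in T'.
\end{equation}
By \eqref{trace}, $\Psi'(u):=-\sum_j\ip{\nu_j}{u_{t_j}}$ is a trace functional on $T'$.

\begin{lem}\label{hole}
Let $\alpha$ and the $|u_t|$ be small enough, and let $r_t\in J$. If the sets $K_\alpha(r_t)+t+u_t$, $t\in S$, cover $2P$, then
$$\Psi'(u)+\frac\kappa2\osc_{T'}u\le\alpha^2\sum_{t\in T'}\big(\tfrac12-|r_t|\big).$$
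\end{lem}

\begin{proof}
By \eqref{only}, the closed sets
$$Q_j:=\{x:\psi_j(x-u_{t_j})\le\alpha^2(\tfrac12-|r_{t_j}|)\}$$
cover $B(0,2\rho)$. For a fixed small $\rho'>0$ this ball contains the simplex $\{x:\ip{\nu_j}x\le\rho'\text{ for all }j\}$, and $Q_j$ misses the facet $\ip{\nu_j}x=\rho'$. By Lemma \ref{kkm}, the $Q_j$ have a common point $x$. Add the $n+1$ inequalities that $x$ satisfies, and use $\sum_j\nu_j=0$ and $\sum_j|x-u_{t_j}|\ge\osc_{T'}u$.
\end{proof}

Let $\Omega\subset\R^n$ be an open ball with $\Omega+L^*=\R^n$. For small $\alpha$ consider the open set of lattices
$$\cN_\alpha:=\big\{\Lambda(A,\xi,b,h):\xi\in\Omega,\ \|A-I\|+|b|+|h-1|<\alpha^{3/2}\big\}.$$

\begin{prop}\label{columns}
$\cT(K_\alpha)\subset\cN_\alpha$ for all small $\alpha$.
\end{prop}

\begin{proof}
Suppose that there are lattices $\Lambda\in\cT(K_\alpha)\smallsetminus\cN_\alpha$ along a sequence $\alpha\to0$. By Lemma \ref{gain},
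\begin{equation}\label{lower}
\covol(\Lambda)\ge(1+c_1\alpha^2)\covol(L).
\end{equation}
By Lemma \ref{compact} and Theorem \ref{base}(iii), we may assume that either \eqref{tolay} holds, or \eqref{tocol} holds with $\xi_0\in\Omega$.

\smallskip
\noindent\textbf{Case 1:} \eqref{tolay} holds. Lemmas \ref{nearlay}(i) and \ref{hole} give
$$\tr(A-I)+c'\|A-I\|\le o(\alpha^2)$$
for a fixed $c'>0$. So $\det A\le1+o(\alpha^2)$. By Lemma \ref{nearlay}(ii) with $D=C$ and by \eqref{covol}, this contradicts \eqref{lower}.

\smallskip
In the other two cases \eqref{tocol} holds. By Lemmas \ref{nearcol}(ii) and \ref{hole}, for every regular $r$ we have
\begin{equation}\label{slice}
\Psi'(u(r))+\frac\kappa2\osc_{T'}u(r)\le\alpha^2\sum_{t\in T'}\big(\tfrac12-|r_t|\big)\le d\alpha^2.
\end{equation}

\noindent\textbf{Case 2:} $\xi_0\in M^*$. Then $\ip{\xi_0}t\in\Z$ for $t\in T'$. So there are positive numbers $\zeta=o(1)$ such that
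$$k_t(r)=-\ip{\xi_0}t\quad\text{and}\quad r_t=r+o(1)\qquad(t\in T',\ |r|\le\tfrac h2-\zeta).$$
The left-hand side of \eqref{slice} is therefore constant on the interval $|r|\le\frac h2-\zeta$. By Lemma \ref{nearcol}(i), this interval contains a regular height $r=\frac12-o(1)$. Evaluating \eqref{slice} there shows that the constant is at most $o(\alpha^2)$. The remaining heights have measure $o(1)$, and for them we use the bound $d\alpha^2$. Thus Lemma \ref{nearcol}(iii) applies with $\av\tau=o(\alpha^2)$, which again contradicts \eqref{lower}.

\smallskip
\noindent\textbf{Case 3:} $\xi_0\notin M^*$. Lemma \ref{nearcol}(iii) with $\tau=d\alpha^2$, together with \eqref{lower}, shows that $1-h$, $\av\osc_{T'}u$ and $\|E\|$ are all $O(\alpha^2)$. Choose $t\in T'$ with $\ip{\xi_0}t\notin\Z$. The function $k_t$ takes two consecutive values, each on a set whose measure is bounded away from $0$. The two corresponding values of $u_t(r)$ differ by $b$, whereas $u_0(r)=0$. Hence $|b|=O(\av\osc_{T'}u)=O(\alpha^2)$. By \eqref{mean}, also $\|A-I\|=O(\alpha^2)$. So $\Lambda\in\cN_\alpha$, a contradiction.
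\end{proof}

It remains to make the two ends of $K_\alpha$ slightly convex. This ensures that consecutive bodies in a column overlap wherever they are needed, except near $\pm W$.

\begin{proof}[Proof of Theorem \ref{shears}]
Put $a:=\kappa\rho/2$ and $C^\circ:=\{x\in C:\dist(x,\pm W)\ge\rho\}$. Choose $c_0>0$ with $B(0,2c_0)\subset C$. Let $x_0\ne w_n$ be a point on the segment from $w_n$ to the centroid of $W$, so close to $w_n$ that $|x_0-w_n|\le\rho$ and $\psi_n(x_0-w_n)>-a/4$. For $j<n$ we have $\varphi_j(x_0-w_n)>0$, so $x_0\notin C+t_j$. With \eqref{only}, this gives
\begin{equation}\label{x0}
x_0\notin C+t\qquad\text{for all }t\in L\smallsetminus\{0\}.
\end{equation}

Let $\alpha$ be small. By \eqref{margin}, on the set $C^\circ+B(0,c_0\alpha)$ we have $\psi_j(\pm x-w_j)\le-3a/4$, and this set lies in the interior of $(1+\alpha)C$. On $B(x_0,c_0\alpha)$ we have $\psi_n(x-w_n)\ge-a/3$.

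For $0<\gamma<1$, let $K_*$ be the set of all $(x,r)\in(1+\alpha)C\times\R$ such that, for both signs,
$$\psi_j(\pm x-w_j)\le\alpha^2(\tfrac12-|r|)\quad(0\le j\le n),\qquad|r|+\gamma\,\psi_n(\pm x-w_n)\le\tfrac12.$$
This is an origin-symmetric convex body, and it tends to $K_\alpha$ as $\gamma\to0$. Put $r_*:=\frac12+\frac{\gamma a}2$. If $\gamma$ is small enough in terms of $\alpha$, then $K=K_*$ has the following properties:
\begin{itemize}
\item[(a)] $K$ lies in the interior of $(1+2\alpha)C\times[-1,1]$;
\item[(b)] the interior of $K$ contains $\big(C^\circ+B(0,c_0\alpha)\big)\times[-r_*,r_*]$;
\item[(c)] if $(x,r)\in K$ and $|x-x_0|\le c_0\alpha$, then $|r|<r_*$;
\item[(d)] $\cT(K)\subset\cN_\alpha$.
\end{itemize}
Indeed, (a) is clear, (b) and (c) follow from the preceding paragraph, and (d) follows from Proposition \ref{columns} and Lemma \ref{compact}. All four properties persist for convex bodies $K$ sufficiently close to $K_*$; for (d) we use Lemma \ref{compact} again.

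Take such a $K$ and $\Lambda\in\cT(K)$. Write $\Lambda=\Lambda(A,\xi,b,h)$ as in the definition of $\cN_\alpha$. All pairs $(t,k)\in L\times\R$ that occur below are bounded in terms of $L$ and $\Omega$ alone. So, provided $\alpha$ was chosen small enough, they satisfy
\begin{equation}\label{small}
|(A-I)t+kb|=O(\alpha^{3/2})\le c_0\alpha.
\end{equation}

The point $(x_0,h/2)$ lies in $K+[t,k]$ for some $t\in L$ and $k\in\Z$. By (a), \eqref{x0} and \eqref{small} we have $t=0$. Then (c) gives $|h/2-kh|<r_*$, and therefore
\begin{equation}\label{height}
h/2<r_*.
\end{equation}

Now let $\chi\in M^*$. The linear map $(t,\ip\xi t+k)\mapsto[t,k]$ is close to the identity and takes $\Lambda(I,\xi+\chi,0,1)$ to $\Lambda_\chi$. It takes the fundamental domain $P\times J$ of the former lattice into $2P\times[-1,1]$. So it suffices to show that every $(x,r)\in2P\times[-1,1]$ lies in $K+\Lambda_\chi$. Choose $t\in L$ with $x-t\in C$.

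Suppose first that $x-t\in C^\circ$. Choose $k\in\ip\chi t+\Z$ with $|r-\ip\xi t-kh|\le h/2$. By (b), \eqref{small} and \eqref{height}, we have $(x,r)\in K+[t,k]$, and $[t,k]\in\Lambda_\chi$.

Otherwise $x-t$ is within $\rho$ of $\pm W$. Since $W\subset w_n+M$, the point $x$ is within $\rho$ of $w_n+t^*$ or of $-w_n+t^*$, for some $t^*\in t+M$. Let $k_0\in[0,1)$ be the fractional part of $\ip\chi t$. As $\Lambda$ is a covering lattice, there are $t'\in L$ and $k'\in\Z$ with
$$(x,r)-k_0(b,h)\in K+[t',k'].$$
We have $|k_0b|\le\rho$. So (a), \eqref{small}, \eqref{only} and the symmetry of $C$ give $t'-t^*\in\pm T'\subset M$. Hence $t'\in t+M$, and $\ip\chi{t'}\equiv k_0\pmod1$. Thus $[t',k'+k_0]\in\Lambda_\chi$, and $(x,r)\in K+[t',k'+k_0]$.

Therefore $\Lambda_\chi$ is a covering lattice of $K$. This proves Theorem \ref{shears}, and with it Theorem \ref{main} and Corollary \ref{cor}.
\end{proof}

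Two questions remain.

\begin{rem}
The construction needs $d\ge5$. Three dimensions are required for a cube to contain a vertex simplex with $q>1$, one more makes the tile $P$ rigid, and the last one carries the columns. Does a typical convex body in $\R^3$ or $\R^4$ have a unique thinnest lattice covering?
\end{rem}

\begin{rem}
Let $N(d)$ be the supremum of the integers $N$ such that $\#\cT(K)\ge N$ on some nonempty open set of convex bodies in $\R^d$. Theorem \ref{main} gives $\log N(d)\ge(\frac12-o(1))\,d\log d$ when $d-1$ runs through the orders of Hadamard matrices. Our examples use shears in a single direction, and several directions might give more. What is the order of growth of $N(d)$?
\end{rem}

\end{document}
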